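\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\dX}{\mathrm{d}_X}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}

\begin{document}

\title{A generic entire curve generates all Ahlfors currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Forn{\ae}ss and Xie proved that a compact complex manifold with the Runge approximation property on discs carries an entire curve whose concentric discs generate all its Ahlfors currents. We give a short proof, which also shows that a generic entire curve will do. The key step is an explicit substitution, the identity plus a high power of a M\"obius map, which transfers the current of an off-centre disc to a concentric one.
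\end{abstract}

\maketitle

\section{\bf Introduction}

Closed positive currents have been a standard tool in the study of entire curves since McQuillan's work on the Green--Griffiths conjecture \cite{McQ} and Duval's quantitative form of Brody's lemma \cite{Duv}. This note concerns the question of how many such currents one curve can produce.

Let us fix the terminology. Let $X$ be a compact connected complex manifold with a Hermitian form $\omega$ and induced distance $\dX$. We write $\D(c,r)\subset\C$ for the open disc of centre $c$ and radius $r$, and put $\D_r=\D(0,r)$ and $\D=\D_1$. A \emph{holomorphic disc} $g\colon D\to X$ is a map holomorphic near a closed disc $D\subset \C$. If $g$ is nonconstant, we set
\begin{equation}\label{eq:def}
A_g(\eta)=\frac{\int_D g^*\eta}{\Area(g)},\qquad
\ell_g=\frac{\Length(g)}{\Area(g)},
\end{equation}
where $\eta$ is a smooth $(1,1)$-form on $X$, $\Area(g)=\int_Dg^*\omega$, and $\Length(g)$ is the $\omega$-length of the parametrized curve $g|_{\partial D}$. A sequence $\{g_j\}$ of nonconstant discs \emph{generates} a current $\mathcal T$ if $A_{g_j}\to\mathcal T$ weakly and $\ell_{g_j}\to0$. The currents that arise in this way are the \emph{Ahlfors currents} on $X$.

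\smallskip
Huynh and Xie \cite{HX} found an entire curve whose concentric discs generate Ahlfors currents in different cohomology classes. Their example led Sibony to a much stronger prediction, recorded in \cite{CFX}.

\begin{conj}[Sibony]
If $X$ is, for instance, a projective space or a torus, then one entire curve in $X$ suffices to produce every Ahlfors current on $X$.
\end{conj}

Xie \cite{Xie} proved this for the class of weak Oka-1 manifolds, allowing discs with arbitrary centres. Wu and Xie \cite{WX} treated concentric discs in tori, up to cohomology. Chen, Forn{\ae}ss and Xie \cite[Theorem 1.8]{CFX} then settled the conjecture for concentric discs under the following hypothesis, which they showed to be equivalent to the weak Oka-1 property.

\begin{defi}[\cite{CFX}]\label{def:runge}
A connected complex manifold $X$ has the \emph{Runge approximation property on discs} if each holomorphic disc $D\to X$ is a uniform limit on $D$ of entire curves $\C\to X$.
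\end{defi}

We reprove their theorem, and add that the required curves are generic in the space $\mathcal O(\C,X)$ of holomorphic maps with the topology of locally uniform convergence.

\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be a compact complex manifold with the Runge approximation property on discs. There is an entire curve $F\colon\C\to X$ such that every Ahlfors current on $X$ is generated by $\{F|_{\cD_{r_j}}\}_{j\geqslant1}$ for some radii $r_j\to\infty$. The set of such $F$ contains a dense $G_\delta$ subset of $\mathcal O(\C,X)$.
\end{thm}

The difficulty is to make a large concentric disc imitate a prescribed disc $g$ while hardly changing the curve near the origin. In \cite{CFX} one first replaces $g$ by a multiple cover, so that it outweighs the given part of the curve. One then glues the two pieces along a thin neck and rounds off the resulting dumbbell, keeping track of lengths and areas at each stage.

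Here the order is reversed. We first glue, with no control on length or area, and obtain an entire curve $u$ that resembles $g$ on an off-centre disc $\cD(R,1)$. The multiplicity is introduced afterwards, by the formula
\begin{equation}\label{eq:formula}
u_n(z)=u\bigl(z+\varphi_n(z/R)^n\bigr),\qquad
\varphi_n(w)=\frac{a_n-w}{1-a_nw},\qquad a_n=1-\frac1{\sqrt n}\qquad(n\geqslant2).
\end{equation}
Inside $\D_R$ the added term tends to zero, whereas along $\partial\D_R$ the argument of $u$ runs about $n$ times around $\partial\D(R,1)$. A single application of bounded convergence handles both the length and the current (Lemma~\ref{lem:winding}). This removes the $\mathcal C^1$ gluing, the connecting paths of bounded length, the shrinking necks, Carath\'eodory's kernel theorem and the boundary behaviour of Riemann maps. Baire's theorem replaces the induction.

\smallskip
The proof draws on three earlier ideas.
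\begin{itemize}
\item[(i)] The use of a multiple cover to make the rest of the curve negligible comes from \cite{CFX}, as does the approximation on two discs in Section~\ref{sec:gluing}.
\item[(ii)] Adding a high power $w^n$ to a disc is the usual way to solve approximate Riemann--Hilbert problems in Poletsky's theory of discs; see \cite{BS,Pol} and \cite[Lemma 3.1]{DF}. What we add is the degenerating M\"obius map, which concentrates this modification at one boundary point.
\item[(iii)] Category arguments for universality in the sense of Birkhoff \cite{Bir} are classical; see \cite{GE}, and \cite{Kus} for universal maps into manifolds.
\end{itemize}

Section~\ref{sec:gluing} states the approximation theorems we quote and derives the gluing lemma. Section~\ref{sec:proof} proves the Main Theorem. Section~\ref{sec:open} comments on Nevanlinna currents. No result of \cite{CFX} or \cite{Xie} is assumed.

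\section{\bf Uniform Approximation on Two Discs}\label{sec:gluing}

\subsection{The Theorems of Runge and Mergelyan}

Let $K\subset\C$ be a compact set with connected complement. We use two standard results.

\begin{thm}[Runge]\label{thm:runge}
A function holomorphic near $K$ is a uniform limit on $K$ of polynomials.
\end{thm}

\begin{thm}[Mergelyan's theorem for maps {\cite[Theorem 1.4]{For}}]\label{thm:merg}
Let $Y$ be any complex manifold. A continuous map $K\to Y$ that is holomorphic in the interior of $K$ is a uniform limit on $K$ of maps into $Y$, each holomorphic on some neighbourhood of $K$.
\end{thm}

The cited theorem covers every compact set on which this holds for functions, and our $K$ is such a set by Mergelyan's classical theorem. We need it only for two discs joined by a segment, the case also quoted in \cite{CFX}.

\subsection{Joining Two Discs}

The next lemma and its proof follow \cite[Proposition 3.1]{CFX}, except that we only need continuous data.

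\begin{lem}\label{lem:two}
Let $X$ have the Runge approximation property on discs, and let $D_1,D_2\subset\C$ be disjoint closed discs. Every map $h$ into $X$ that is holomorphic near $D_1\cup D_2$ is a uniform limit on $D_1\cup D_2$ of entire curves.
\end{lem}

\begin{proof}
We may assume that both centres are real. Let $K$ be the union of $D_1$, $D_2$ and the real segment between them. Since $X$ is connected, $h|_{D_1\cup D_2}$ extends continuously to $K$. Given $\epsilon>0$, Theorem~\ref{thm:merg} provides a map $h_1$, holomorphic on the open $\delta$-neighbourhood $S$ of $K$ for some $\delta>0$, with $\dX(h_1,h)<\epsilon$ on $D_1\cup D_2$.

The maps $x+iy\mapsto x+ity$, $0\leqslant t\leqslant1$, retract $S$ onto an interval. So $S$ is simply connected, and there is a biholomorphism $\psi\colon S\to\D$. Apply Definition~\ref{def:runge} to $h_1\circ\psi^{-1}$ on a closed disc in $\D$ containing $\psi(K)$. This gives an entire curve $H$ with $\dX(H\circ\psi,h_1)<\epsilon$ on $K$. By Theorem~\ref{thm:runge}, there is a polynomial $P$ so close to $\psi$ on $K$ that $\dX(H\circ P,H\circ\psi)<\epsilon$ there. The entire curve $H\circ P$ is within $3\epsilon$ of $h$ on $D_1\cup D_2$.
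\end{proof}

\section{\bf Proof of the Main Theorem}\label{sec:proof}

\subsection{Preliminaries}

Let $\mathcal P$ be the set of positive currents of bidimension $(1,1)$ and mass one on $X$. It is compact and metrizable in the weak topology, so $\mathcal Z=\mathcal P\times[0,\infty)$ is a metrizable space with a countable base. For a nonconstant disc $g$, put
\[
\Phi(g)=(A_g,\ell_g)\in\mathcal Z .
\]
Thus $\{g_j\}$ generates $\mathcal T$ exactly when $\Phi(g_j)\to(\mathcal T,0)$. Whenever we write $\Phi(g)\in W$, it is understood that $g$ is nonconstant.

The quantities $\int g^*\eta$ and $\Length(g)$, and hence $\Phi(g)$, are unchanged by a biholomorphic reparametrization of the closed disc. Moreover, $\Phi$ is continuous in the following sense.
\begin{itemize}
\item[$(*)$] If holomorphic maps $g_j$ converge to $g$ uniformly on a neighbourhood of a closed disc $D$, and $g|_D$ is nonconstant, then $g_j|_D$ is nonconstant for large $j$ and $\Phi(g_j|_D)\to\Phi(g|_D)$.
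\end{itemize}
Indeed, Cauchy's estimates in local charts give $\mathcal C^1$ convergence on $D$, so all the integrals in \eqref{eq:def} converge.

\subsection{Winding Around an Off-Centre Disc}

\begin{lem}\label{lem:winding}
Let $u\colon\C\to X$ be a nonconstant entire curve, let $R>0$, and define $u_n$ by \eqref{eq:formula}. Then $u_n$ is holomorphic near $\cD_R$, and as $n\to\infty$,
\begin{itemize}
\item[(a)] $u_n\to u$ uniformly on compact subsets of $\D_R$;
\item[(b)] $\Phi(u_n|_{\cD_R})\to\Phi(u|_{\cD(R,1)})$.
\end{itemize}
\end{lem}

\begin{proof}
The M\"obius map $\varphi_n$ is holomorphic near $\cD$ and is an involution of $\cD$. For $w\in\cD$ we have
\[
|\varphi_n'(w)|=\frac{1-a_n^2}{|1-a_nw|^2},\qquad 1-|\varphi_n(w)|^2=(1-|w|^2)\,|\varphi_n'(w)| .
\]
Since $1-a_n\leqslant|1-a_nw|\leqslant2$, the first identity gives
\begin{equation}\label{eq:deriv}
\frac1{4\sqrt n}\leqslant|\varphi_n'(w)|\leqslant2\sqrt n .
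\end{equation}
By the second identity and the inequality $x\leqslant e^{x-1}$, we get $|\varphi_n(w)|^n\leqslant\exp\bigl(-\sqrt n\,(1-|w|^2)/8\bigr)$. This proves (a).

\smallskip
For (b), substitute $z=R\varphi_n(w)$. The disc $u_n|_{\cD_R}$ becomes
\[
\cD\ni w\longmapsto u\bigl(R\varphi_n(w)+w^n\bigr).
\]
So the two discs in (b) are bounded by the images under $u$ of the plane curves
\[
\sigma_n(t)=R\varphi_n(e^{it})+e^{int}\qquad\text{and}\qquad\sigma(t)=R+e^{it},\qquad 0\leqslant t\leqslant 2\pi.
\]
We have $\varphi_n(w)\to1$ for $w\neq1$, because $a_n\to1$. Together with \eqref{eq:deriv}, this shows that for $0<t<2\pi$,
\[
|\sigma_n(t)-\sigma(nt)|=R\,|\varphi_n(e^{it})-1|\to0,\qquad
\Bigl|\frac{\sigma_n'(t)}n-\sigma'(nt)\Bigr|\leqslant\frac{2R}{\sqrt n}\to0 .
\]
The pairs $(\sigma_n(t),\sigma_n'(t)/n)$ and $(\sigma(nt),\sigma'(nt))$ all lie in the compact set $\cD_{R+1}\times\cD_{2R+1}$.

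Let $M(\zeta,\xi)$ be a continuous function on $\C^2$ with $M(\zeta,\lambda\xi)=\lambda M(\zeta,\xi)$ for $\lambda>0$. By uniform continuity on that compact set and the bounded convergence theorem,
\begin{equation}\label{eq:key}
\frac1n\int_0^{2\pi}M(\sigma_n,\sigma_n')\,dt
=\int_0^{2\pi}M\bigl(\sigma(nt),\sigma'(nt)\bigr)\,dt+o(1)
=\int_0^{2\pi}M(\sigma,\sigma')\,dt+o(1),
\end{equation}
where the last equality holds by periodicity.

Taking $M(\zeta,\xi)=|du_\zeta(\xi)|_\omega$ in \eqref{eq:key} gives
\[
\frac1n\Length(u_n|_{\cD_R})\longrightarrow\Length(u|_{\cD(R,1)}).
\]
Next let $\eta$ be a smooth $(1,1)$-form on $X$. Every smooth $2$-form on $\C$ is exact, so $u^*\eta=d\gamma$ for a smooth $1$-form $\gamma$ on $\C$. Take $M(\zeta,\xi)=\gamma_\zeta(\xi)$. By Stokes' theorem and \eqref{eq:key},
\[
\frac1n\int_{\D_R}u_n^*\eta=\frac1n\int_{\sigma_n}\gamma\longrightarrow\int_\sigma\gamma=\int_{\D(R,1)}u^*\eta .
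\]
In particular, $\frac1n\Area(u_n|_{\cD_R})\to\Area(u|_{\cD(R,1)})>0$. Taking quotients proves (b).
\end{proof}

\subsection{Conclusion by Baire's Theorem}

From now on, $X$ has the Runge approximation property on discs. Call an open set $W\subset\mathcal Z$ \emph{attained} if it contains $\Phi(g)$ for some nonconstant disc $g$.

\begin{pro}\label{pro:dense}
Let $W$ be attained, let $f\in\mathcal O(\C,X)$, and let $\rho,\epsilon>0$ and $R\geqslant\rho+2$. Then there is $F\in\mathcal O(\C,X)$ such that
\begin{equation}\label{eq:goal}
\dX(F,f)<\epsilon\ \text{ on }\cD_\rho\qquad\text{and}\qquad\Phi(F|_{\cD_R})\in W .
\end{equation}
\end{pro}

\begin{proof}
Choose a disc $g$ with $\Phi(g)\in W$, parametrized by $\cD(R,1)$. It is holomorphic near $\cD(R,s)$ for some $s\in(1,2)$, and $\cD(R,s)$ is disjoint from $\cD_\rho$. Apply Lemma~\ref{lem:two} to $f$ on $\cD_\rho$ and $g$ on $\cD(R,s)$. In view of $(*)$, we obtain an entire curve $u$ with
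\[
\dX(u,f)<\epsilon\ \text{ on }\cD_\rho\qquad\text{and}\qquad\Phi(u|_{\cD(R,1)})\in W .
\]
By Lemma~\ref{lem:winding}, for large $n$ the map $u_n$ satisfies both conditions in \eqref{eq:goal}. Fix such an $n$. By Definition~\ref{def:runge}, $u_n$ is a uniform limit of entire curves on a closed disc slightly larger than $\cD_R$. By $(*)$, any close enough approximant $F$ also satisfies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\mathcal O(\C,X)$ is nonempty, and it is complete for the metric $\sum_{k\geqslant1}2^{-k}\max_{\cD_k}\dX(\cdot,\cdot)$. Fix a countable base $\mathcal B$ of $\mathcal Z$. For each attained $W\in\mathcal B$ and each integer $m\geqslant1$, the set
\[
\mathcal U(W,m)=\bigl\{F\in\mathcal O(\C,X):\ \Phi(F|_{\cD_R})\in W\text{ for some }R>m\bigr\}
\]
is open by $(*)$ and dense by Proposition~\ref{pro:dense}. By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. Let $F$ belong to it.

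Let $\mathcal T$ be an Ahlfors current on $X$. By definition, every open neighbourhood of $(\mathcal T,0)$ is attained. Choose neighbourhoods $W_j\in\mathcal B$ of $(\mathcal T,0)$ whose diameters tend to zero. Since $F\in\mathcal U(W_j,j)$, there is $r_j>j$ with $\Phi(F|_{\cD_{r_j}})\in W_j$. Hence $\Phi(F|_{\cD_{r_j}})\to(\mathcal T,0)$, that is, the discs $F|_{\cD_{r_j}}$ generate $\mathcal T$.
\end{proof}

\begin{rmk}
Proposition~\ref{pro:dense} holds for every large $R$. The same proof therefore allows the radii $r_j$ to be taken from any unbounded subset of $(0,\infty)$ fixed before $F$ is chosen.
\end{rmk}

\section{\bf An Open Problem}\label{sec:open}

Nevanlinna currents are defined like Ahlfors currents, with the integrals over $\D_t$ and $\partial\D_t$ averaged against $dt/t$. We do not settle the corresponding problem for them.

\begin{ques}[{\cite[Question 5.1]{CFX}}]
Under the hypothesis of Theorem~\ref{thm:main}, can all Nevanlinna currents on $X$ be generated by the concentric discs of one entire curve?
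\end{ques}

Formula \eqref{eq:formula} does not suffice for this. Write $u^*\omega=dd^cU$ with $U$ smooth on $\C$. The argument of $u$ in \eqref{eq:formula} stays in $\cD_{R+1}$ for $z\in\cD_R$, and $U$ is bounded there. By Jensen's formula, $\int_0^R\frac{dt}t\int_{\D_t}u_n^*\omega$ therefore remains bounded, although the area of $u_n|_{\cD_R}$ grows like $n$.

\end{document}
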